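\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\Cvx{{\rm Cvx}}
\def\epi{{\rm epi}\,}
\def\dom{{\rm dom}\,}
\def\conv{{\rm conv}}
\def\eps{\varepsilon}
\def\A{{\cal A}}

\begin{document}
\title{Fixed points of order reversing transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for an order reversing
isomorphism of the convex functions on $\R^n$ to have a fixed point,
and for this fixed point to be unique. We do the same for convex sets
and for geometric convex functions. In Hilbert space we decide
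uniqueness when the linear part is positive definite, and we decide
existence and uniqueness for convex bodies. This answers questions of
Iusem, Reem and Reich.
\end{abstract}

\section{Introduction}

The Legendre transform $f\mapsto f^\star$ on a real Hilbert space
$X\ne\{0\}$ has exactly one fixed point, namely $|x|^2/2$ \cite{M}.
Likewise, the unit ball is the only set equal to its polar. By theorems
of Artstein-Avidan--Milman \cite{AM1} and Iusem--Reem--Svaiter
\cite{IRS}, every order reversing isomorphism of the closed proper
convex functions has the form
\begin{equation}\label{TEq}
Tf(x)=\tau f^\star(Ex+c)+\ip wx+\beta,
\end{equation}
where $E$ is bounded, linear and invertible, $\tau>0$, $c,w\in X$ and
$\beta\in\R$. For convex bodies in $\R^n$, $n\ge2$, the corresponding
maps are $C\mapsto (GC)^\circ$ with $G$ invertible \cite{BS}. This
article concerns the two fixed point equations
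\begin{equation}\label{FunEq}
f=Tf
\end{equation}
and
\begin{equation}\label{SetEq}
C=(GC)^\circ .
\end{equation}

Iusem, Reem and Reich \cite{IRR} found a quadratic solution of
\eqref{FunEq} when $E$ is symmetric and positive definite. They proved
that it is the only solution if $\tau=1$ and $c=w$, and also, when
$\tau\neq1$ and $X=\R^n$, that it is the only $C^2$ solution. They asked
whether it is always unique \cite[\S15]{IRR}. For other $E$ they gave
examples with no solution and with many. They also posed the problem of
studying the equation with the polarity transform in place of the
Legendre transform \cite[\S1.1]{IRR}. Reem and Reich \cite{RR} proved
that \eqref{SetEq} has a unique solution for positive definite $G$, gave
examples in which no convex body is a solution, and asked for the
classification to be completed for the remaining $G$
\cite[Remark 10.2]{RR}.

More is known for involutions. Marques Alves and Svaiter \cite{AS}
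obtained fixed points of conjugations with a symmetric coupling.
Higueras-Monta\~no and Jonard-P\'erez \cite{HJ} showed that
\eqref{SetEq} has infinitely many solutions in $\R^n$ when $G$ is
symmetric and not positive definite. Rotem \cite{Rot} described the
self-polar functions on a ray.

We treat all values of the parameters. Each of these transforms acts on
epigraphs as a polarity with respect to a pairing that need not be
symmetric, and its square acts as an affine map. We show that in $\R^n$
the orbits of this map are the only obstruction to passing a solution
through prescribed points (Theorem \ref{ExtThm}). This leads to
necessary and sufficient conditions for existence (Theorem
\ref{ExistThm}) and for uniqueness (Theorem \ref{UniqueThm}). For
instance, \eqref{FunEq} has at least two solutions whenever $\tau\ne1$,
and \eqref{SetEq} always has at least one.

Two of the results hold in every Hilbert space. For positive definite
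$E$, the solution of \eqref{FunEq} is unique only if $\tau=1$ and $c=w$,
so the question of \cite{IRR} has a negative answer (Theorem
\ref{PosThm}). A convex body solves \eqref{SetEq} exactly when $G$ is
congruent to an orthogonal operator, and uniqueness is then decided by
the odd powers of that operator (Theorem \ref{BodyThm}). We do not
decide existence for general parameters in infinite dimension.

The plan is as follows. Section \ref{PairSec} introduces the pairing,
and Section \ref{ExtSec} proves the extension theorem. Section
\ref{ExistSec} deals with existence, Section \ref{BodySec} with convex
bodies, and Section \ref{UniqueSec} with uniqueness. Section
\ref{PolarSec} treats the polarity transform.

\section{Polars of epigraphs}\label{PairSec}

Let $\Cvx(X)$ denote the proper, convex, lower semi-continuous functions
on $X$. Every solution $f:X\to[-\infty,\infty]$ of \eqref{FunEq} belongs
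to this class \cite[Theorem 3.1]{IRR}. Put
$$
b(x,y)=\ip{Ex}y,\qquad \Phi=E^{-1}E^*,\qquad v=E^{-1}(w-c),\qquad
\phi(x)=\tau\Phi x+v.
$$
Then
\begin{equation}\label{CosqEq}
b(\Phi x,y)=b(y,x),\qquad b(\Phi x,\Phi y)=b(x,y).
\end{equation}
We use repeatedly a standard fact about an isometry of a nondegenerate
bilinear form in finite dimension. Its generalized eigenspaces
$V_\lambda,V_\mu$ are orthogonal, in either order, when
$\lambda\mu\ne1$, and they are in duality when $\lambda\mu=1$.

It is classical that the Legendre transform is polarity with respect to
a paraboloid. To express $T$ in a similar way, let
$$
\kappa(x,y)=\tau\ip{Ex+c}y+\ip wx+\beta,\qquad
B\big((x,s),(y,t)\big)=s+\tau t-\kappa(x,y).
$$
Since $Tf(x)=\sup_y[\kappa(x,y)-\tau f(y)]$, we have
\begin{equation}\label{EpiEq}
\epi Tf=\{p\in X\times\R\,:\,B(p,q)\ge0\ \hbox{ for all }q\in\epi f\}.
\end{equation}
The identity $E\phi(y)+c=\tau E^*y+w$ shows that
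$$
\ell(y):=\kappa(\phi(y),x)-\tau\kappa(x,y)
$$
does not depend on $x$, and this property characterizes $\phi(y)$.
Define an invertible affine map of $X\times\R$ by
$$
\Psi(y,t)=\big(\phi(y),\,\tau^2t+\ell(y)\big).
$$

\begin{lem}\label{SquareLem}
(i) $B(\Psi q,p)=\tau B(p,q)$ and $B(\Psi p,\Psi q)=\tau^2B(p,q)$.\\
(ii) $\epi T^2f=\Psi(\epi f)$ for every $f\in\Cvx(X)$.
\end{lem}

\begin{proof}
The first identity in (i) is the definition of $\ell$, and the second
follows by applying it twice. Let $q=(y,t)$. By (i) and \eqref{EpiEq},
$\Psi q\in\epi T^2f$ if and only if $B(p,q)\ge0$ for all $p\in\epi Tf$.
This says that
$\tau t\ge\sup_x[\kappa(x,y)-Tf(x)]=\tau f^{\star\star}(y)=\tau f(y)$.
\end{proof}

The last computation also gives
$$
T^{-1}g(y)=\tau^{-1}g^\star(\tau E^*y+w)+\ip cy+\beta/\tau .
$$
This is again of the form \eqref{TEq}, and it has the same fixed points
as $T$. Hence, when $\tau\neq1$, we may assume that $\tau>1$.

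\begin{lem}\label{CenterLem}
If $\phi$ has a fixed point, then the solutions of \eqref{FunEq} are in
bijection with those of $g(x)=\tau g^\star(Ex)$.
\end{lem}

\begin{proof}
Let $\phi(x_0)=x_0$ and $\xi=Ex_0+c=\tau E^*x_0+w$. If
$f(x)=g(x-x_0)+\ip \xi x+a$, then
$$
Tf(x)=\tau g^\star(E(x-x_0))+\ip \xi x+a_0-\tau a,
$$
where $a_0$ depends on neither $g$ nor $a$. Take $a=a_0/(1+\tau)$.
\end{proof}

Equation \eqref{SetEq} is the homogeneous case of \eqref{FunEq}. For a
closed convex set $C\ni0$ with gauge $\|\cdot\|_C$, let
$f_C=\frac12\|\cdot\|_C^2$. These are exactly the positively
$2$-homogeneous members of $\Cvx(\R^n)$, and $f_C^\star=f_{C^\circ}$
\cite[\S15]{Ro}. Thus $C$ solves \eqref{SetEq} if and only if $f_C$
solves
\begin{equation}\label{HomEq}
f(x)=f^\star(Ex),\qquad E=G^*,
\end{equation}
compare \cite[\S3]{RR}. Whenever we discuss \eqref{SetEq} we take
$E=G^*$. The equation then reads
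$C=\{x:b(x,y)\le1\hbox{ for all }y\in C\}$, and the bipolar theorem
gives $\Phi C=C$ for every solution.

\section{Extension of admissible sets}\label{ExtSec}

In this section and the next, $X=\R^n$.

\begin{definition}
A set $A\subset X\times\R$ is {\rm admissible} if $B(\Psi^kp,q)\ge0$
for all $p,q\in A$ and all $k\in\Z$.
\end{definition}

It is enough to check this for $k\ge1$, because Lemma \ref{SquareLem}
gives
\begin{equation}\label{ReflEq}
B(\Psi^kp,q)=\tau^{2k-1}B(\Psi^{1-k}q,p).
\end{equation}

For a symmetric pairing one has $\Psi={\rm id}$, and an admissible set
can be enlarged one point at a time. In general a new point brings its
whole orbit with it, and this orbit may be incompatible with itself. We
therefore use a fixed point theorem.

Recall the Moreau envelope $e_f(x)=\inf_y[f(y)+\frac12|x-y|^2]$. The map
$f\mapsto e_f$ is a bijection from $\Cvx(\R^n)$ onto
$$
{\cal E}=\{e:\R^n\to\R\,:\, e\hbox{ and }\tfrac12|\cdot|^2-e
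\hbox{ are convex}\},
$$
and $e_f^\star=f^\star+\frac12|\cdot|^2$ \cite{M}. In particular, this
map and its inverse preserve order and positive $2$-homogeneity. In
$\Cvx(\R^n)$, epi-convergence $f_j\to f$ is equivalent to locally
uniform convergence $e_{f_j}\to e_f$ \cite[Theorem 7.37]{RW}. It is also
equivalent to epi-convergence $f_j^\star\to f^\star$
\cite[Theorem 11.34]{RW}.

\begin{thm}\label{ExtThm}
A nonempty set $A\subset\R^n\times\R$ lies in the epigraph of a solution
of \eqref{FunEq} if and only if it is admissible. The epigraphs of the
solutions are exactly the maximal nonempty admissible sets.
\end{thm}

\begin{proof}
The epigraph of a solution $f$ is $\Psi$-invariant by Lemma
\ref{SquareLem}, and so it is admissible by \eqref{EpiEq}. It is
maximal, since any admissible set containing it lies in
$\epi Tf=\epi f$.

Conversely, let $A$ be admissible and $O=\bigcup_{k\in\Z}\Psi^kA$. Then
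$B\ge0$ on $O\times O$. Let $K$ be the closed convex hull of
$O+(\{0\}\times[0,\infty))$. The pairing $B$ is affine in each argument
and increasing in the vertical coordinates, so $B\ge0$ on $K\times K$.
In particular $K$ lies above the graph of an affine function. Hence
$K=\epi g$ with $g\in\Cvx(\R^n)$, and $Tg\le g$. Moreover $\Psi K=K$, so
$T^2g=g$. It follows that $T$ maps
$$
{\cal I}=\{f\in\Cvx(\R^n)\,:\,Tg\le f\le g\}
$$
into itself.

The Moreau envelope identifies ${\cal I}$ with
$\{e\in{\cal E}:e_{Tg}\le e\le e_g\}$. This is a nonempty, closed, convex
and locally bounded family of convex functions, and so it is compact for
locally uniform convergence. The epigraph of $Tf$ is the image of
$\epi f^\star$ under a fixed invertible affine map. By the facts
recalled above, $e_f\mapsto e_{Tf}$ is therefore continuous. The
Schauder--Tychonoff theorem gives $f\in{\cal I}$ with $Tf=f$, and
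$A\subset\epi g\subset\epi f$. If $A$ is maximal, then $A=\epi f$.
\end{proof}

Write $x_k=\phi^k(x)$. For $k\ge1$,
$$
\Psi^k(x,t)=(x_k,\tau^{2k}t+\ell_k(x)),\qquad
\ell_k(x)=\sum_{j=0}^{k-1}\tau^{2(k-1-j)}\ell(x_j).
$$
Applying the theorem to a single point gives a formula for the lower
envelope of all solutions.

\begin{cor}\label{MinCor}
There is a solution of \eqref{FunEq} with $f(x)\le t$ if and only if
\begin{equation}\label{MinEq}
t\ge m(x):=\sup_{k\ge1}\frac{\kappa(x_k,x)-\ell_k(x)}{\tau^{2k}+\tau}.
\end{equation}
Thus a solution exists if and only if $m\not\equiv+\infty$, and if the
solution is unique then it equals $m$.
\end{cor}

For sets, the corresponding quantity is
$$
\gamma(x)=\sup_{k\in\Z}b(\Phi^kx,x).
$$
For equation \eqref{HomEq} we have $m=\gamma/2$.

\begin{cor}\label{SetCor}
A set $Z\subset\R^n$ is contained in a solution of \eqref{SetEq} if and
only if $b(\Phi^kx,y)\le1$ for all $x,y\in Z$ and $k\in\Z$. In
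particular \eqref{SetEq} has a solution for every invertible $G$, and
the union of all solutions is $\{\gamma\le1\}$.
\end{cor}

\begin{proof}
Necessity follows from $\Phi C=C$. For sufficiency consider
\eqref{HomEq}, where $\Psi(x,t)=(\Phi x,t)$. The set
$$
A=\{(\lambda x,\lambda^2/2)\,:\,x\in Z\cup\{0\},\ \lambda\ge0\}
$$
is admissible, because $\lambda\mu\le(\lambda^2+\mu^2)/2$. The function
$g$ in the proof of Theorem \ref{ExtThm} is now positively
$2$-homogeneous. The envelopes of the positively $2$-homogeneous members
of ${\cal I}$ form a nonempty compact convex set, which is preserved by
$e_f\mapsto e_{Tf}$. So the fixed point may be chosen of the form $f_C$.
Then $Z\subset\{f_C\le1/2\}=C$.
\end{proof}

\section{Existence}\label{ExistSec}

Let $N=\Phi-I$ and write $\R^n=V_1\oplus V'$. Here $V_1=\ker N^n$, and
$V'$ is the real spectral subspace of the eigenvalues of $\Phi$ other
than $1$. Let $v_1$ be the component of $v$ in $V_1$, and put
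$$
\A=v_1+NV_1,\qquad q_i(u)=(-1)^i\ip{EN^iu}{N^iu},\quad i\ge0.
$$

\begin{thm}\label{ExistThm}
Equation \eqref{FunEq} has no solution on $\R^n$ if and only if all of
the following hold:\\
(i) $\tau=1$;\\
(ii) $\Phi$ has no positive real eigenvalue other than $1$;\\
(iii) there is $r\ge0$ such that $q_r<0$ everywhere on $\A$, and
$q_i\equiv0$ on $\A$ for every $i>r$.
\end{thm}

For $u\in\R^n$ and $k\ge0$ define
$$
a_u(j)=b(\Phi^ju,u),\qquad S_u(k)=\sum_{j=1}^{k-1}(k-j)\,a_u(j).
$$
Write $\Delta h(k)=h(k+1)-2h(k)+h(k-1)$. The sequence $S_u$ is
determined by $\Delta S_u=a_u$ and $S_u(0)=S_u(1)=0$. From
\eqref{CosqEq} we get
\begin{equation}\label{SeqEq}
a_u(1-j)=a_u(j),\qquad a_{Nu}=-\Delta a_u,\qquad
S_{Nu}(k)=a_u(0)-a_u(k).
\end{equation}
Call $u$ {\it good} if $S_u$ is bounded below.

\begin{lem}\label{GoodLem}
Let $\tau=1$. Then $m(x)<\infty$ if and only if $u=Nx+v$ is good.
\end{lem}

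\begin{proof}
Let $p_k=\Psi^k(x,t)$ and $h(k)=B(p_k,p_0)$. Then $B(p_k,p_j)=h(k-j)$
and $h(1)=h(0)$. Since $x_{k+1}-x_k=\Phi^ku$,
$$
-\Delta h(k)=B(p_{k+1},p_1)-B(p_k,p_1)-B(p_{k+1},p_0)+B(p_k,p_0)
=-b(\Phi^ku,u).
$$
Hence $h(k)=2t-\kappa(x,x)+S_u(k)$. This is nonnegative for some $t$ and
all $k\geq1$ exactly when $u$ is good.
\end{proof}

\begin{lem}\label{UnipLem}
The affine space $\A$ contains no good vector if and only if condition
(iii) holds.
\end{lem}

\begin{proof}
Let $u\in V_1$. Then $a_u$ is a polynomial, and
$q_i(u)=\Delta^ia_u(0)$ by \eqref{SeqEq}. If $a_u\ne0$, its symmetry
forces its degree to be even, say $2r$. In that case $q_r(u)$ is $(2r)!$
times the leading coefficient, and $q_i(u)=0$ for $i>r$. The polynomial
$S_u$ has degree $2r+2$ and a leading coefficient of the same sign. Thus
$u$ fails to be good exactly when the sequence $q_0(u),q_1(u),\dots$ has
a last nonzero term and that term is negative. In particular (iii)
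excludes good vectors from $\A$.

Conversely, suppose that $\A$ has no good vector. Let $r$ be the largest
index with $q_r\not\equiv0$ on $\A$. Then $q_r\le0$ on $\A$, and we must
show that it has no zero there. Assume that $q_r(u)=0$ with $u\in\A$. As
$u$ is not good, $r\ge1$.

Since $u$ maximizes $q_r$ on $\A$, we have $q_r(u+y)=q_r(y)$ for all
$y\in NV_1$. So we may choose $y\in NV_1$ with $q_r(y)<0$. The form
$q_{r+1}$ vanishes on $\A$, and hence on $NV_1$. Using
$q_i(Ny)=-q_{i+1}(y)$ we obtain
$$
q_r(u+sNy)=-s^2q_{r+1}(y)=0,\qquad
q_{r-1}(u+sNy)=-s^2q_r(y)+O(s).
$$
For large $s$ the vector $u+sNy\in\A$ is therefore good, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ExistThm}]
Suppose first that $\tau\ne1$, and assume that $\tau>1$. Split $\R^n$
according to the eigenvalues of $\tau\Phi$ of modulus greater than $1$
and of modulus at most $1$. On the first summand $\phi$ has a fixed
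point, and on the second its forward orbits grow at most polynomially.
So there is $x$ for which $|x_k|$ grows at most polynomially. Then
$\ell_k(x)=O(\tau^{2k})$, and $m(x)<\infty$ by \eqref{MinEq}. Hence a
solution exists.

Now let $\tau=1$. By Corollary \ref{MinCor} and Lemma \ref{GoodLem}, a
solution exists if and only if $v+N\R^n=\A+V'$ contains a good vector.
The spaces $V_1$ and $V'$ are orthogonal for $b$, so
$$
S_{u+u'}=S_u+S_{u'},\qquad u\in\A,\quad u'\in V'.
$$

Suppose that (ii) fails. Then $\Phi y=\lambda y$ for some $\lambda>1$
and $y\ne0$. Choose $y'\in V_{1/\lambda}$ with $b(y,y')=1$ and let
$u'=y+y'$. Then $a_{u'}(j)=\lambda^j+\lambda^{-j}b(y',y)$, so $S_{u'}$
tends to $+\infty$ exponentially fast. Since $S_{v_1}$ is a polynomial,
$v_1+u'$ is good.

Finally suppose that (ii) holds. We claim that if $u+u'$ is good, then
so is $u$. Each eigenvalue $\mu$ of $\Phi|_{V'}$ lies outside
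$[0,\infty)$, so ${\rm Re}\,\mu^j\le0$ for some $j\ge1$. Thus $\mu$ is a
root of
$$
\zeta^{2j}-2({\rm Re}\,\mu^j)\zeta^j+|\mu|^{2j},
$$
which has nonnegative coefficients. A product of such factors gives a
nonzero polynomial $R(\zeta)=\sum R_i\zeta^i$ with $R_i\ge0$ and
$R(\Phi)|_{V'}=0$. Write $u'=Nz$ with $z\in V'$. By \eqref{SeqEq},
$$
\sum_iR_i\,S_{u+u'}(k+i)=\sum_iR_i\,S_u(k+i)+R(1)\,a_z(0).
$$
If $u$ is not good, the polynomial $S_u$ tends to $-\infty$, and so does
the right hand side. This proves the claim. A solution therefore exists
if and only if $\A$ contains a good vector, and Lemma \ref{UnipLem}
completes the proof.
\end{proof}

When $E$ is symmetric, $N=0$ and $\A=\{v\}$.

\begin{cor}
For symmetric $E$, equation \eqref{FunEq} has no solution on $\R^n$ if
and only if $\tau=1$ and $\ip{E^{-1}(w-c)}{w-c}<0$.
\end{cor}

\begin{rem}{\rm
Existence cannot be decided by testing quadratic functions. On $\R^3$
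take $\tau=1$, $c=0$, $w=(1,0,0)$ and
$$
E=(-1)\oplus\begin{pmatrix}0&1\\2&0\end{pmatrix}.
$$
Then $\Phi={\rm diag}(1,1/2,2)$, so a solution exists, although the
equation on the first summand alone has none. Here $m\equiv+\infty$ on
the first coordinate axis, and every nonempty $\phi$-invariant affine
subspace meets this axis. Hence no solution has an affine subspace as
its domain.}
\end{rem}

\section{Convex bodies}\label{BodySec}

Here $X$ is any real Hilbert space. A {\it convex body} is a closed
bounded convex set with $0$ in its interior.

\begin{thm}\label{BodyThm}
The following are equivalent:\\
(a) some convex body solves \eqref{SetEq};\\
(b) $\sup_{k\in\Z}\|\Phi^k\|<\infty$;\\
(c) $U=S^*GS$ is orthogonal for some bounded invertible $S$.

Assume that they hold. If
\begin{equation}\label{OddEq}
\inf_{k\in\Z}|U^{2k+1}x-x|=0\qquad\hbox{for every }x\in X,
\end{equation}
then each of \eqref{SetEq} and \eqref{HomEq} has exactly one solution.
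Otherwise a continuum of convex bodies solve \eqref{SetEq}. For
$X=\R^n$, condition \eqref{OddEq} holds if and only if $-1$ does not
belong to the multiplicative group generated by the eigenvalues of $U$.
\end{thm}

\begin{proof}
A solution is $\Phi$-invariant, so (a) implies (b). The substitution
$x\mapsto Sx$ replaces $G$ by $S^*GS$ and $\Phi$ by $S^{-1}\Phi S$. The
unit ball $K$ is a solution for every orthogonal $G$, so (c) implies
(a).

By Sz.-Nagy's theorem \cite{SN}, an operator satisfying (b) is similar
to an orthogonal one. To prove (c) we may therefore assume that
$\Phi=(G^*)^{-1}G$ is orthogonal. This means that $G$ is normal. Then
$S=(G^*G)^{-1/4}$ commutes with $G$, and $S^*GS=G(G^*G)^{-1/2}$ is
orthogonal. From now on let $G=U$, so that $\Phi=U^2$.

Assume \eqref{OddEq}. Then $Ux$ lies in the closure of
$\{U^{2k}x:k\in\Z\}$ for every $x$. A solution $C$ is closed and
satisfies $U^2C=C$, so $UC\subset C=U^2C\subset UC$. Thus $C=C^\circ$,
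and $C=K$. Similarly, a solution of \eqref{HomEq} is lower
semi-continuous and satisfies $f\circ U^2=f$. Hence $f\circ U\le f$,
which forces $f\circ U=f$. Therefore $f=f^\star$, and
$f=\frac12|\cdot|^2$.

If \eqref{OddEq} fails, there are a unit vector $x$ and
$\delta\in[0,1)$ such that $\ip{U^{2k+1}x}x\le\delta$ for all $k$. We
add vertices to $K$ along the even orbit of $x$, and cut off caps along
the odd orbit. (Related modifications of self-polar polytopes appear in
\cite{J}.) Let $O=\{U^{2k}x:k\in\Z\}$, and take any $\lambda>1$ with
$\lambda^2(\delta+\sqrt{2-2/\lambda})\le1$. Put
$$
P=\overline{\conv}(K\cup\lambda O),\qquad H=(\lambda UO)^\circ,\qquad
C_\lambda=P\cap H.
$$

We first check that $P\setminus K\subset H$. If $z\in P$ and $|z|>1$,
then $\lambda\ip o{z/|z|}>1$ for some $o\in O$. So $z/|z|$ is within
$\sqrt{2-2/\lambda}$ of $o$. Since $|z|\le\lambda$, the choice of
$\lambda$ gives $\ip z{\lambda Uo'}\le1$ for every $o'\in O$, as
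required.

The rules of polarity and $U^2O=O$ give
$$
(UC_\lambda)^\circ=\overline{\conv}\big((K\cap H)\cup\lambda O\big)=:C'.
$$
As $\lambda O\subset P\setminus K\subset H$, we have
$C'\subset C_\lambda$. For the reverse inclusion it suffices to show
that $P\setminus K\subset C'$. By density we may consider a point
$z\notin K$ on a segment $[y,a]$, with $y\in K$ and
$a\in\conv(\lambda O)$. Let $y'$ be the last point of $K$ on this
segment. Then $y'$ is a limit of points of $P\setminus K$, so
$y'\in K\cap H$, and $z\in[y',a]\subset C'$. Thus $C_\lambda$ is a
solution. These solutions are distinct convex bodies, since
$\lambda^{-1}K\subset C_\lambda\subset\lambda K$ and
$\lambda x\in C_\lambda$.

Finally let $X=\R^n$, and let $\mu_1,\dots,\mu_n$ be the eigenvalues of
$U$. Testing \eqref{OddEq} on a vector with a nonzero component in each
eigenspace shows that it holds if and only if $(1,\dots,1,-1)$ lies in
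the closed group generated by $(\mu_1,\dots,\mu_n,-1)$. By Kronecker's
theorem, this means that $j$ is even in every integer relation
$\mu_1^{j_1}\cdots\mu_n^{j_n}(-1)^j=1$. This is the stated condition.
\end{proof}

\begin{rem}{\rm
If $G$ is a rotation of the plane, the disc is the only solution unless
$G$ has finite even order. Thus the solution is unique for the rotation
by $2\pi/3$, although $\ip{Gx}x<0$ for all $x\ne0$.}
\end{rem}

\section{Uniqueness}\label{UniqueSec}

\subsection{Positive definite operators}

An increasing homeomorphism of the line, other than the identity, has
many increasing iterative square roots \cite[Chapter 11]{KCG}. This
classical fact is behind the answer to the question of
\cite[\S15]{IRR}.

\begin{thm}\label{PosThm}
Let $X$ be a real Hilbert space and let $E$ be symmetric and positive
definite. Then \eqref{FunEq} has a unique solution if and only if
$\tau=1$ and $c=w$. In every other case it has a continuum of strongly
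convex solutions with Lipschitz gradient, which may be taken real
analytic if $\tau=1$.
\end{thm}

\begin{proof}
By \cite[Theorem 3.1]{IRR}, there is always a quadratic solution with
Hessian $\sqrt\tau E$, and it is the only solution if $\tau=1$ and
$c=w$. Suppose that we are not in this case. The substitution
$x\mapsto E^{-1/2}x$ reduces to $E=I$. Choose a line $L\subset X$
through $0$ that contains $w-c$. The transform splits along
$L\oplus L^\perp$, and on $L^\perp$ we use the quadratic solution. So we
may assume that $X=\R$, where $\phi(x)=\tau x+w-c$ is not the identity.

Let $\psi$ be an increasing bi-Lipschitz map of $\R$ with
$\psi\circ\psi=\phi$, and let $f'=\psi+c$. Then
$$
(Tf)'=\tau\psi^{-1}+w=\phi\circ\psi^{-1}+c=f'.
$$
Since $T(f+a)=Tf-\tau a$ for constants $a$, one of the functions $f+a$
is a solution. It remains to find a continuum of such maps $\psi$.

For $h\ne0$ and $|\eps|<1$ put
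$$
\theta(s)=s+\frac{\eps h}{2\pi}\sin\frac{2\pi s}h,\qquad
\rho(s)=\theta\big(\theta^{-1}(s)+h/2\big).
$$
Then $\rho$ is an increasing analytic diffeomorphism, $\rho(s)-s$ is
periodic, $\rho(\rho(s))=s+h$, and $\rho'(0)=(1-\eps)/(1+\eps)$. If
$\tau=1$, take $h=w-c$ and $\psi=\rho$. If $\tau\ne1$, let $x_0$ be the
fixed point of $\phi$, take $h=\log\tau$, and set
$$
\psi(x_0)=x_0,\qquad \psi(x_0\pm e^s)=x_0\pm e^{\rho(s)}.
$$
The derivative $\rho'(s)e^{\rho(s)-s}$ is positive and periodic in $s$,
so $\psi$ is bi-Lipschitz. Different values of $\eps$ give different
solutions.
\end{proof}

\subsection{General operators}

We return to $X=\R^n$.

\begin{prop}\label{TauProp}
If $\tau\ne1$, then \eqref{FunEq} has at least two solutions.
\end{prop}

\begin{proof}
Assume that $\tau>1$. Suppose first that the spectrum of $\Phi$ lies on
the unit circle. Then $\phi$ has a fixed point, so by Lemma
\ref{CenterLem} we may take $c=w=0$ and $\beta=0$. Now
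$$
m(x)=\sup_{k\ge1}
\frac{\sqrt\tau\;b(\Phi^kx,x)}{\tau^{k-1/2}+\tau^{1/2-k}}
$$
is finite for all $x$. Let $C$ solve \eqref{SetEq}, as in Corollary
\ref{SetCor}. Then $\sqrt\tau f_C$ solves \eqref{FunEq}. If it were the
only solution, it would equal $m$. In that case $0$ would be interior to
$C$, and $C=(GC)^\circ$ would be bounded. At a boundary point $x$ of $C$
we would have $b(\Phi^kx,x)\le1$ for all $k$, and hence
$m(x)\le\tau/(1+\tau)<\sqrt\tau/2=\sqrt\tau f_C(x)$, a contradiction.

Suppose now that $\Phi$ has an eigenvalue off the unit circle. Identify
$\R^n\times\R$ with the hyperplane $\{\sigma=1\}$ of $\R^{n+2}$, where
$\sigma$ is a new coordinate. Extend $B$ bilinearly and $\Psi$ linearly.
Then $B$ is nondegenerate, and $L=\Psi/\tau$ is an isometry of $B$. The
eigenvalues of $L$ are $\tau$, $1/\tau$ and those of $\Phi$. The
vertical unit vector $e$ satisfies
$$
Le=\tau e,\qquad B(e,\cdot)=\sigma,\qquad B(\cdot,e)=\tau\sigma .
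$$
Let $W^+$ and $W^-$ be the spectral subspaces of $L$ outside and inside
the unit circle. The form $B$ vanishes on each of them and puts them in
duality, and $\dim W^+\ge2$. The affine space $A=W^-\cap\{\sigma=1\}$ is
therefore nonempty and admissible. Fix $p\in A$ in the generalized
eigenspace of $1/\tau$.

There is $z\in W^+\setminus\R e$ such that $\tau^{-k}B(L^kz,p)$ is
bounded below for $k\ge1$. Indeed, if $L|_{W^+}$ has eigenvalues other
than $\tau$, take $z\neq0$ in their real spectral subspace, so that
$B(L^kz,p)=0$. Otherwise take $z\notin\R e$ with $Lz=\tau z+\alpha e$,
and change its sign if necessary so that $\alpha\ge0$. Then
$B(L^kz,p)=\tau^kB(z,p)+k\alpha\tau^{k-1}$.

The point $p'=p+z+te$ lies in $\{\sigma=1\}$, and
$$
B(L^kp',p')=t(\tau^k+\tau^{1-k})+B(L^kz,p)+B(L^kp,z).
$$
The last term is bounded for $k\ge1$, so $\{p'\}$ is admissible for
large $t$. On $A$ we have $B(p',\cdot)=B(z,\cdot)+t$. This affine
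function is not constant, because $z\notin\R e$, and so it takes
negative values. Thus $A\cup\{p'\}$ is not admissible. The solutions
that Theorem \ref{ExtThm} provides for $A$ and for $\{p'\}$ must differ.
\end{proof}

For $\tau=1$ we first reduce the equation to the affine hull of the
domain. Let $D$ be an affine subspace with $\phi(D)=D$. Write $M=D-D$
and
$$
M_0=\{y\,:\,b(y,M)=0\}=\{y\,:\,b(M,y)=0\}.
$$
The two descriptions agree by \eqref{CosqEq}, since $\Phi M=M$. Also
$\Phi M_0=M_0$.

\begin{lem}\label{RedLem}
Let $\tau=1$, and suppose that $D$ contains the domain of some solution.
Then $M_0\subset M$. The solutions with domain in $D$ are in bijection
with the solutions of an equation of type \eqref{FunEq} on $D/M_0$. This
equation has $\tau=1$, and its bilinear form and affine map are those
induced by $b$ and $\phi$.
\end{lem}

\begin{proof}
For $y_0\in M_0$, the number $\lambda(y_0)=\ip{E^*y+w}{y_0}$ does not
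depend on $y\in D$. Since $E\phi(y)+c=E^*y+w$ and $\phi(D)=D$, we have
$$
\begin{aligned}
\kappa(x+y_0,y)&=\kappa(x,y)+\lambda(y_0)&&\hbox{if }y\in D,\\
\kappa(x,y+y_0)&=\kappa(x,y)+\lambda(y_0)&&\hbox{if }x\in D.
\end{aligned}
$$
By the first identity, a solution with domain in $D$ satisfies
\begin{equation}\label{AffEq}
f(x+y_0)=f(x)+\lambda(y_0),\qquad y_0\in M_0.
\end{equation}
In particular $M_0\subset M$.

Conversely, let $f$ be a proper function with domain in $D$ that
satisfies \eqref{AffEq}. Since $M=\{z:b(z,M_0)=0\}$, for $x\notin D$ the
linear form $\ip{Ex+c}\cdot-\lambda$ is not zero on $M_0$. Hence
$Tf=+\infty$ outside $D$. Also $Tf$ satisfies \eqref{AffEq}. Choose
$x_0\in D$ and a complement $Y$ of $M_0$ in $M$. By the second identity,
$f=Tf$ is equivalent to
$$
f(x)=\sup_{y\in x_0+Y}[\kappa(x,y)-f(y)],\qquad x\in x_0+Y .
$$
The form $b$ is nondegenerate on $Y$, so this is an equation of type
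\eqref{FunEq}. The characterization of $\phi$ in Section \ref{PairSec}
shows that its affine map is the induced one.
\end{proof}

\begin{thm}\label{UniqueThm}
Equation \eqref{FunEq} has exactly one solution on $\R^n$ if and only if
all of the following hold:\\
(i) $\tau=1$;\\
(ii) $D=\{x\,:\,\inf_{k\ge1}S_{Nx+v}(k)>-\infty\}$ is a nonempty affine
subspace;\\
(iii) the map induced by $\phi$ on $D/M_0$ has a fixed point;\\
(iv) in some basis of $M/M_0$, the form induced by $b$ has an orthogonal
matrix whose eigenvalues generate a group not containing $-1$.\\
Conditions (iii) and (iv) are vacuous when $M=M_0$.
\end{thm}

\begin{proof}
By Proposition \ref{TauProp} we may assume that $\tau=1$. By Corollary
\ref{MinCor} and Lemma \ref{GoodLem}, $D$ is the union of the domains of
all solutions. In particular it is $\phi$-invariant. If (ii)--(iv) hold,
then Lemmas \ref{RedLem} and \ref{CenterLem} and Theorem \ref{BodyThm}
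show that there is exactly one solution.

Conversely, let $f$ be the only solution, so that $D=\dom f$. Apply
Lemma \ref{RedLem} to the affine hull of $D$. This reduces us to the
case in which $\dom f$ has nonempty interior, and we must show that $f$
is finite and that (iii) and (iv) hold.

Let $x$ be an interior point of $\dom f$ at which $f$ is differentiable,
and let $p=(x,f(x))$. Put $h(k)=B(\Psi^kp,p)$. Since
$B(\Psi^kp,\cdot)\ge0$ on $\epi f$,
$$
f(y)\ge f(x)+\ip{Ex_k+c}{y-x}-h(k)\qquad\hbox{for all }y .
$$
By uniqueness $f(x)=m(x)$, so $h(k_j)\to0$ for some $k_j\ge1$. Also
$h(1-k_j)=h(k_j)$ by \eqref{ReflEq}. It follows that both
$Ex_{k_j}+c$ and $Ex_{1-k_j}+c$ converge to $\nabla f(x)$.

If $k_j$ has a constant subsequence, then $x$ is periodic. Otherwise the
orbit of $x$ has bounded subsequences in both directions of time. By the
Jordan form, each half-orbit of an invertible affine map is either
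bounded or tends to infinity. In both cases, then, the orbit of $x$ is
bounded.

The points with bounded orbits form an affine subspace, and we have just
seen that it has positive measure. So all orbits are bounded. Hence
$\sup_{k\in\Z}\|\Phi^k\|<\infty$, and a limit of averages along an orbit
is a fixed point of $\phi$. By Lemma \ref{CenterLem} and Theorem
\ref{BodyThm}, the equation has a finite quadratic solution, which must
be $f$. The same theorem shows that uniqueness forces (iv).
\end{proof}

The same criterion decides uniqueness for sets.

\begin{cor}\label{SetUniqueCor}
On $\R^n$, equation \eqref{SetEq} has a unique solution if and only if
\eqref{HomEq} does.
\end{cor}

\begin{proof}
One direction follows from the injectivity of $C\mapsto f_C$. Suppose
that $C$ is the only solution of \eqref{SetEq}. Then $C=\{\gamma\le1\}$
by Corollary \ref{SetCor}. If $\gamma(x)<0$, then $\R x\subset C$, which
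forces $b(\Phi^kx,x)=0$ for all $k$, a contradiction. So $\gamma\ge0$
and $m=\gamma/2=f_C$. Every solution of \eqref{HomEq} now satisfies
$f\ge f_C$, and hence also $f=Tf\le Tf_C=f_C$.
\end{proof}

\begin{rem}{\rm
The case $M=M_0$ does occur. For
$E=\left(\begin{smallmatrix}0&1\\-1&1\end{smallmatrix}\right)$ and
$x=(\xi,\eta)$ one finds $b(\Phi^kx,x)=(-1)^k(1-2k)\eta^2$. The only
solution of \eqref{SetEq} is the line $\{\eta=0\}$.}
\end{rem}

\section{The polarity transform}\label{PolarSec}

Let $\Cvx_0(\R^n)$ consist of the nonnegative functions in $\Cvx(\R^n)$
that vanish at $0$. The polarity transform \cite{Ro,AM2} is
$$
f^\circ(x)=\inf\{s\ge0\,:\,\ip xy\le1+st\ \hbox{ for all }(y,t)\in\epi f\}.
$$
We use three facts, for which see \cite[\S2]{AR}. The epigraphs of the
members of $\Cvx_0(\R^n)$ are the closed convex sets between the ray
$R=\{0\}\times[0,\infty)$ and the upper half-space. The epigraph of
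$f^\circ$ is obtained from $(\epi f)^\circ$ by changing the sign of the
last coordinate. Finally, $\{f^\circ=0\}=(\dom f)^\circ$.

The version of \eqref{FunEq} that preserves $\Cvx_0(\R^n)$ is
\begin{equation}\label{PolarEq}
f(x)=\tau f^\circ(Ex).
\end{equation}

\begin{thm}\label{PolarThm}
For every invertible $E$ and every $\tau>0$, equation \eqref{PolarEq}
has a solution in $\Cvx_0(\R^n)$. Moreover:\\
(i) for $t\ge0$, some solution satisfies $f(x)\le t$ if and only if
$\gamma(x)\le1+t^2/\tau$;\\
(ii) an everywhere finite solution exists if and only if
$\sup_{k\in\Z}\|\Phi^k\|<\infty$;\\
(iii) the solution is unique if and only if \eqref{SetEq}, with $G=E^*$,
has a unique solution and that solution is a linear subspace.
\end{thm}

\begin{proof}
Equation \eqref{PolarEq} says that $\epi f$ solves \eqref{SetEq} in
$\R^{n+1}$ for the form
$$
\hat b\big((x,s),(y,t)\big)=b(x,y)-st/\tau .
$$
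For this form $\Phi$ is replaced by $\Phi\oplus1$. A solution of that
set equation which contains $R$ lies in the upper half-space, and so is
an epigraph. Corollary \ref{SetCor}, applied to $R$ and to
$R\cup\{(x,t)\}$, gives existence and (i).

If $C$ solves \eqref{SetEq} in $\R^n$, then both $\sqrt\tau\|\cdot\|_C$
and the convex indicator function $\iota_C$ solve \eqref{PolarEq}.
Together with Theorem \ref{BodyThm}, this proves sufficiency in (ii).
Conversely, a finite solution vanishes only at $0$. So $\{f\le1\}$ is a
$\Phi$-invariant convex body, and the powers of $\Phi$ are bounded.

If \eqref{PolarEq} has only one solution, then $C$ is unique and
$\iota_C=\sqrt\tau\|\cdot\|_C$, so $C$ is a cone. Since $-C$ also solves
\eqref{SetEq}, $C$ is a subspace. Conversely, suppose that a subspace
$C$ is the only solution of \eqref{SetEq}. Then $\gamma=+\infty$ outside
$C$, by Corollary \ref{SetCor} and homogeneity. By (i), every solution
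of \eqref{PolarEq} satisfies $f\ge\iota_C$. Applying the transform
reverses this inequality, so $f=\iota_C$.
\end{proof}

\end{document}
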